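\documentclass[fleqn,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.3cm]{geometry}

\title{Coherent spin distillation of Bose gases without a temperature floor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Spin distillation cools a condensate by moving thermal atoms into empty Zeeman states and discarding them. When the transfer relies on relaxation, cooling of $^{52}$Cr stalls near $0.3$ times the chemical potential, because the magnetic field must exceed a threshold, and a cycle in $^{23}$Na lowers the entropy by a bounded factor. We show that coherent transfer removes both limits. The results are derived in the Bogoliubov theory of a uniform gas, with quantum fluctuations and no momentum cutoff. The only controls are a uniform magnetic field and the spin filter. In sodium, one cycle reaches an arbitrarily low temperature, bounded by an inverse power of the cycle duration. In chromium, the field stays far above threshold throughout. One cycle leads from the previous limit to about $0.05$ times the chemical potential, and $J$ cycles reach a temperature of order $J^{-3/4}$. For sodium in an arbitrary trap, with any finite mode cutoff, we prove that a shaped transverse field allows every mode to be emptied.
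\end{abstract}

\section{Introduction}

Laser cooling and evaporation have made Bose-Einstein condensates routine, but cooling becomes difficult once the thermal energy falls below the chemical potential $\mu_0$. The excitations are then phonons, which are hard to separate from the condensate. Olf {\sl et al.}~\cite{Olf} reached $k_BT\approx0.07\mu_0$ by evaporation in a very shallow trap, whereas their cycles of magnon creation and removal became ineffective at $k_BT\lesssim\mu_0$. Cooling by uniform atom loss also saturates at a temperature proportional to the interaction energy~\cite{Bouchoule}.

Spinor gases offer empty internal states in which entropy can be deposited. Mel\'e-Messeguer {\sl et al.}~\cite{Mele} proposed to use them for isentropic cooling. Naylor {\sl et al.}~\cite{Naylor} demonstrated spin distillation, in which these states are populated by collisions and then filtered out, and predicted a fixed entropy reduction per cycle. \'Swis\l{}ocki {\sl et al.}~\cite{SGBD} simulated repeated cycles and identified the limits set by interactions. In chromium, thermal spin flips require $2\mu_BB\lesssim k_BT$, while a polarized ground state requires $B\gtrsim B_{\rm th}$. In terms of the scattering lengths $a_S$, they obtained
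\begin{equation}\label{oldCr}
k_BT\gtrsim\left[\frac{13}{33}\frac{a_6-a_4}{a_6}+\frac{5}{21}\frac{a_4-a_2}{a_6}\right]\mu_0\approx0.31\,\mu_0,
\end{equation}
or 39\,nK for their cloud. In unseeded sodium they found cooling only for a quadratic Zeeman energy $q\lesssim c_2n$. Here $n$ is the density, and $c_0$ and $c_2$ are the spin-independent and spin-dependent couplings. In the phonon regime, a cycle enlarges the number of accessible states by the factor
\begin{equation}\label{oldNa}
1+2(c_0/c_2)^{3/2}\approx363,
\end{equation}
and quantum depletion was suggested as the eventual limit~\cite{Naylor,SGBD}.

Here we show that neither (\ref{oldCr}) nor (\ref{oldNa}) limits spin distillation itself. We replace relaxation by an adiabatic passage that exchanges each phonon mode with an empty magnon mode of the same wave vector. Several ingredients have precedents. Adiabatic mode exchange is used to cool ion crystals~\cite{Fabrikant}, and a detuned output coupler can select thermal quasiparticles~\cite{Choi}. Phonon-magnon hybridization is known in chromium~\cite{Mele} and in Rabi-coupled mixtures~\cite{Abad}. Oscillating fields can drive dipolar spin flips~\cite{Gawryluk}, although they also cause inelastic collisions~\cite{Beaufils}. Against the resulting heating we borrow the Lorentzian pulses of Levitov and coworkers~\cite{Levitov} from electron transport. Our contribution is a set of cycles that act on the whole phonon continuum, with proofs that the remaining energy, including that created from the vacuum, can be made arbitrarily small.

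Section~\ref{Model} sets out the model and the outcome of one cycle. Chromium is treated in Sec.~\ref{Cr} and sodium in Sec.~\ref{Na}. Section~\ref{Conc} discusses the scope of the results, and Sec.~\ref{Methods} contains the two longer proofs.

\section{Model}\label{Model}

We set $\hbar=k_B=1$ and, except in Sec.~\ref{trap}, consider a uniform three-dimensional condensate in the thermodynamic limit. The numbers in (\ref{oldCr}) and (\ref{oldNa}) depend only on ratios of scattering lengths. They therefore persist as $na^3\to0$ at fixed $T/\mu_0$, where Bogoliubov theory gives the leading behavior. All our results refer to this theory.

\subsection{Phonons, magnons and the cooling cycle}\label{cycle}

Expand the fluctuations in real standing waves of wave vector $\mathbf k$. Let $\epsilon=k^2/2m$, and let $\theta$ be the angle between $\mathbf k$ and the bias field. The operator $a=(X+iP)/\sqrt2$ annihilates an atom in the spin state of the condensate, and $b=(Y+iQ)/\sqrt2$ one in an orthogonal spin state. For both species we will arrive at
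\begin{equation}\label{H}
H=\tfrac12\left[\epsilon P^2+(\epsilon+2\mu)X^2+(\epsilon+\alpha)Q^2+(\epsilon+\beta)Y^2\right]+\kappa XY .
\end{equation}
The coefficients depend on an effective Zeeman energy $h>0$ and on a control $\lambda\in[0,\frac12]$, with $\kappa=0$ at $\lambda=0$. The uncoupled phonon and magnon energies, $E$ and $\omega$, obey
\begin{equation}\label{Delta}
E^2=\epsilon(\epsilon+2\mu),\qquad \omega^2=(\epsilon+\alpha)(\epsilon+\beta),\qquad
\Delta\equiv E^2-\omega^2=\epsilon(2\mu-\alpha-\beta)-\alpha\beta .
\end{equation}

Initially the phonons have temperature $T$ and the magnon modes are empty, as in equilibrium at high field. A cycle has four stages:
\begin{itemize}
\item[(A)] $\lambda$ rises from $0$ to $\frac12$ at $h=h_0\equiv2\max\mu$.
\item[(B)] $h$ falls to a value $\delta$, with $0<\delta\le\mu_0/2$.
\item[(C)] $\lambda$ returns to $0$.
\item[(D)] The magnons are filtered out at high field.
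\end{itemize}
Stages (A)--(C) are smooth monotone ramps of fixed shape, flat near their ends, with total duration $\tau\ge1/\mu_0$. The filter is slow compared with the Zeeman frequency, as in the experiment~\cite{Naylor}. We model it as emptying the magnon normal modes and leaving the phonon normal modes untouched.

Let $U_f=\int E\,N_{\mathbf k}\,d^3k/(2\pi)^3$ be the remaining energy density, where $N_{\mathbf k}$ is the phonon occupation. We define $T_f$ as the temperature of the thermal phonon gas with this energy. Since thermal states maximize entropy, $T_f$ also bounds the remaining entropy. For $T_f\ll\mu_0$,
\begin{equation}\label{UT}
U_f\simeq\frac{\pi^2}{30}\,T_f^4\,\big\langle(m/\mu)^{3/2}\big\rangle ,
\end{equation}
where the brackets denote the average over directions.

\subsection{Outcome of one cycle}

Below, $c$ and $C$ denote positive constants independent of $\mathbf k$, $\delta$ and $\tau$. We will check three conditions for each species:
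\begin{enumerate}
\item $\mu$, $\kappa$, $\alpha-h$ and $\beta-h$ are smooth functions of $\lambda$ and $\theta$ alone, with $\mu>0$, $\alpha,\beta\ge h$ and $\kappa^2\le2\mu\beta$.
\item $|\partial_\lambda H|\le CH$ as quadratic forms in $X,P,Y,Q$.
\item $|\kappa|\ge c\lambda|\sin2\theta|$, and $2\mu-\alpha-\beta\ge c$ at the end of stage (C).
\end{enumerate}

\noindent{\bf Exchange theorem.} {\it Assume conditions 1--3. Let the magnon modes start empty, and let $EN^{\rm in}_{\mathbf k}\le C(1+\epsilon/\mu_0)^{-3}$, as holds for any thermal state. Then $N^{\rm out}_{\mathbf k}$ satisfies a bound of the same form, and there is a numerical exponent $0<\sigma\le1$ such that}
\begin{equation}\label{swap}
\int\frac{d^3k}{(2\pi)^3}\,E\,\Big|N^{\rm out}_{\mathbf k}-N^{\rm in}_{\mathbf k}\,\Theta(\epsilon_*-\epsilon)\Big|\le C\tau^{-\sigma},
\qquad
\epsilon_*=\frac{\alpha\beta}{2\mu-\alpha-\beta}\bigg|_{\lambda=0,\ h=\delta}.
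\end{equation}

Here $\Theta$ is the step function, and the proof is in Sec.~\ref{proof1}. The mechanism is that the thermal population stays in the lower of the two normal modes. This mode starts as the phonon and ends as the magnon whenever $\epsilon>\epsilon_*$. A thermal mode has $EN_{\mathbf k}\le T$, so
\begin{equation}\label{Ures}
U_f\le\frac{T}{6\pi^2}\big\langle(2m\epsilon_*)^{3/2}\big\rangle+C\tau^{-\sigma}.
\end{equation}

\section{Chromium: dipolar transfer far above the threshold field}\label{Cr}

\subsection{A switchable dipolar coupling}

The condensate is in $m_s=-3$, and $b$ refers to $m_s=-2$. Let $g=4\pi a_6/m$, $\mu_0=gn$ and $g_d=\epsilon_{dd}\,g$, with $\epsilon_{dd}=0.15$. The pairs $(-3,-3)$ and $(-3,-2)$ collide only with total spin 6, so the contact interaction contributes $gnX^2$.

The dipolar energy of a standing wave is $(g_d/18)[3(\hat{\mathbf k}\cdot\delta\mathbf F)^2-\delta\mathbf F^2]$. The spin density fluctuation $\delta\mathbf F$ has longitudinal component $-3\sqrt{2n}X$ and, up to signs, transverse components $\sqrt{3n}\,Y$ and $\sqrt{3n}\,Q$. The phase of $b$ is chosen so that $Y$ lies in the plane of $\mathbf k$ and the field. In agreement with Ref.~\cite{Mele}, this gives
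\begin{gather}
H_{\rm lab}=\epsilon\,a^\dagger a+(\epsilon+p)\,b^\dagger b+\mu X^2+dY^2+\kappa_0XY,\label{lab}\\
\mu=gn+g_dn(3\cos^2\theta-1),\qquad d=\tfrac12g_dn\sin^2\theta,\qquad \kappa_0=\sqrt6\,g_dn\sin\theta\cos\theta .
\end{gather}
Here $p=2\mu_BB-g_dn/3$ for a spherical sample. The states $m_s\ge-1$ decouple at this order.

The coupling $\kappa_0$ is always present, so a slow sweep of $B$ down and back would undo its own transfer. To switch the coupling, and to keep $B$ large, we choose
\begin{equation}\label{pulse}
p(t)=h(t)+\dot\phi(t),\qquad w\equiv e^{i\phi}=\frac{e^{i\Omega t}+\lambda(t)}{1+\lambda(t)e^{i\Omega t}},\qquad\Omega\gg\mu_0 .
\end{equation}
This is a periodic train of Lorentzian pulses:
\begin{equation}
\dot\phi=\frac{\Omega(1-\lambda^2)}{1+2\lambda\cos\Omega t+\lambda^2}+O(1/\tau)\ \ge\ \frac\Omega3-O(1/\tau).
\end{equation}
Hence $B\gg B_{\rm th}$ at every instant. For $\lambda=0$ the modulation disappears.

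Substituting $b\to e^{-i\phi}b$ replaces $p$ by $h$ and attaches a factor $w$ to each $b^\dagger$. The essential property of (\ref{pulse}) is that
\begin{equation}\label{series}
w=\lambda+(1-\lambda^2)\sum_{j\ge1}(-\lambda)^{j-1}e^{ij\Omega t}
\end{equation}
has no negative harmonics, and neither has $w^2$. A harmonic $j<0$ in the term $w\,a^\dagger b^\dagger$ would create pairs resonantly at $2\epsilon\approx|j|\Omega$, with a golden-rule heating power proportional to $\Omega^{3/2}$. A sinusoidal modulation of $B$ has such harmonics.

The period averages of $w$ and $w^2$ are $\lambda$ and $\lambda^2$. The averaged Hamiltonian is therefore (\ref{H}) with
\begin{equation}\label{Crcoef}
\alpha=h+(1-\lambda^2)d,\qquad\beta=h+(1+\lambda^2)d,\qquad\kappa=\lambda\kappa_0 .
\end{equation}
Section~\ref{proof2} proves that, for any fixed sequence of cycles, the value of $U_f$ obtained from (\ref{lab}) converges to that of the averaged model as $\Omega\to\infty$. The proof includes the modes with $\epsilon\gtrsim\Omega$.

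To check the conditions, note that $\mu\ge3g_dn\cos^2\theta$. Thus $\kappa_0^2=12g_dn\,d\cos^2\theta\le4\mu d$ and $\kappa^2\le\mu\beta$, which gives condition 1. It also shows that $H$ is at least $1-2^{-1/2}$ times its diagonal part. Condition 2 follows, because $\partial_\lambda H=\kappa_0XY+\lambda d(Y^2-Q^2)$ and $\alpha,\beta\ge3d/4$. Condition 3 follows from $\mu-d\ge0.775\mu_0$.

\subsection{One cycle and repeated cycles}

In the limit $\Omega\to\infty$, followed by $\tau\to\infty$, one cycle removes all phonons except those with
\begin{equation}\label{Crstar}
\epsilon<\epsilon_*(\theta)=\frac{(\delta+d)^2}{2(\mu-d-\delta)} .
\end{equation}
Let $\delta\to0$ in (\ref{UT}) and (\ref{Ures}). Using $\langle\sin^6\theta\rangle=16/35$ and $\langle\mu^{-3/2}\rangle\ge\mu_0^{-3/2}$, we find, to leading order in $T_f/\mu_0$,
\begin{equation}
T_f^4\le\frac5{\pi^4}\,\frac{16}{35}\,\frac{(\epsilon_{dd}/2)^3}{(1-3\epsilon_{dd}/2)^{3/2}}\,T\mu_0^3\approx1.5\times10^{-5}\,T\mu_0^3 .
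\end{equation}
A gas that starts at the limit (\ref{oldCr}) thus ends below about $0.05\mu_0$. At the peak density of Ref.~\cite{SGBD}, this is 6\,nK in place of 39\,nK.

The survivors are protected by the magnon gap $d$, which vanishes along the field. They can be reached by reorienting the field between cycles. We rotate it slowly at $\lambda=0$, adding the small uniform transverse field that cancels the inertial term in the co-rotating spin frame. In the averaged model, each phonon is then an uncoupled oscillator with slowly varying $\mu$, and its occupation is conserved as $\tau\to\infty$ (Sec.~\ref{proof1}).

Choose $J$ field directions spread over the sphere, so that every $\mathbf k$ has $\sin^2\theta\le C/J$ for at least one of them. Run one cycle in each direction. By (\ref{swap}) an emptied mode stays empty, so a phonon survives only if it satisfies (\ref{Crstar}) in all $J$ cycles. This requires $k\le C(\delta+g_dn/J)$. In the same limit as before, we obtain
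\begin{equation}\label{Crmain}
T_f\le C\,T^{1/4}\left(\delta+\frac{g_dn}{J}\right)^{3/4}.
\end{equation}
The threshold field does not enter. With $\delta=g_dn/J$, any positive target temperature is reached for finite $J$, $\tau$ and $\Omega$.

\section{Sodium: transfer through a transversely magnetized condensate}\label{Na}

\subsection{Uniform gas}

Here $\mu_0=c_0n$, and $c_0/c_2=32$ for the scattering lengths of Ref.~\cite{SGBD}. We first show that (\ref{oldNa}) bounds the entropy reduction of every cycle that filters from thermal equilibrium of the polar state. With $r=c_2/c_0$ and $q\ge0$, the two magnon branches satisfy
\begin{equation}
(\epsilon+q)(\epsilon+q+2c_2n)\ \ge\ r\epsilon\,(r\epsilon+2c_0n)=E^2(r\epsilon).
\end{equation}
Each branch therefore holds at most $r^{-3/2}$ times the phonon entropy, at any temperature. The total entropy cannot decrease before the filter acts, so at least a fraction $1/(1+2r^{-3/2})$ of it remains in the phonons.

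To make the transfer coherent, add a uniform transverse field rotating at the Larmor frequency. In the rotating frame, the one-body spin Hamiltonian is $q(t)F_z^2-R(t)F_x$. Let $|\pm\rangle$ be the eigenstates of $F_x$ with eigenvalues $\pm1$, with phases such that $|m_F=0\rangle=(|+\rangle+|-\rangle)/\sqrt2$. Write the condensate spinor as $\zeta_\pm=\sqrt{(1\pm\lambda)/2}\,e^{i\varphi_\pm}$, so that $\lambda=\langle F_x\rangle$. The Gross-Pitaevskii equation is
\begin{equation}\label{GP}
i\dot\zeta_\pm=(G\zeta)_\pm\equiv\left[\tfrac q2+c_0n\pm(c_2n\lambda-R)\right]\zeta_\pm-\tfrac q2\,\zeta_\mp .
\end{equation}
With $u=\sqrt{1-\lambda^2}$, $\vartheta=\varphi_--\varphi_+$ and $h\equiv(q/u)\cos\vartheta$, it becomes
\begin{equation}
\dot\lambda=-qu\sin\vartheta,\qquad\dot\vartheta=2(c_2n\lambda-R)+\lambda h,\qquad\dot\varphi_++\dot\varphi_-=h-{\rm tr}\,G .
\end{equation}
Any prescribed $\lambda(t)$ and $h(t)>0$ are therefore produced exactly by the controls
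\begin{equation}\label{controls}
q\,e^{i\vartheta}=uh-i\dot\lambda/u,\qquad R=(c_2n+h/2)\lambda-\dot\vartheta/2 .
\end{equation}
The condensate begins and ends the cycle entirely in $m_F=0$.

Let $b$ refer to the orthogonal spinor $\zeta^\perp_\pm=\pm\sqrt{(1\mp\lambda)/2}\,e^{i\varphi_\pm}$. In the moving basis $(\zeta,\zeta^\perp)$, the matrix of $G-i\partial_t$ is Hermitian and annihilates the first vector. Its trace is ${\rm tr}\,G+\dot\varphi_++\dot\varphi_-=h$, so it equals ${\rm diag}(0,h)$. The first-order density and spin density fluctuations are $\sqrt{2n}X$ and $\sqrt{2n}(\lambda X+uY)$. With no adiabatic approximation, we obtain
\begin{equation}\label{HNa}
H=\tfrac\epsilon2(X^2+P^2)+\tfrac{\epsilon+h}2(Y^2+Q^2)+c_0nX^2+c_2n(\lambda X+uY)^2 .
\end{equation}
The third spin state, $F_x=0$, has the opposite parity under $e^{i\pi F_x}$. It decouples at quadratic order and is also emptied by the filter.

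Equation (\ref{HNa}) has the form (\ref{H}), with
\begin{equation}
\mu=(c_0+c_2\lambda^2)n,\qquad\alpha=h,\qquad\beta=h+2c_2nu^2,\qquad\kappa=2c_2n\lambda u .
\end{equation}
Conditions 1 and 3 are immediate. Condition 2 holds because $\partial_\lambda H$ involves only $X$ and $Y$, while the last two terms of (\ref{HNa}) are at least $c(X^2+Y^2)$. The exchange theorem applies with
\begin{equation}
\epsilon_*=\frac{\delta(\delta+2c_2n)}{2[(c_0-c_2)n-\delta]},
\end{equation}
which vanishes with $\delta$. The constant in (\ref{Ures}) does not depend on $\delta$, so we may take $\delta=1/(2\tau)$. A \emph{single} cycle then gives
\begin{equation}\label{Namain}
T_f\le C\,\tau^{-\sigma/4}.
\end{equation}
The entropy reduction per cycle is thus unbounded, and quantum depletion sets no floor. As an example at fixed $\delta$, the 100\,mG field of Ref.~\cite{SGBD} corresponds to $\delta\approx0.07c_2n$. A slow cycle then takes $T=\mu_0$ to $T_f\approx0.017\mu_0$.

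The crossings $\Delta=0$ occur at Zeeman energies up to order $c_0n$, far above the threshold $q\sim c_2n$. They transfer population because the condensate carries a spin density, which makes $\kappa\neq0$. The same coupling may be behind the unexplained cooling of seeded clouds above threshold in Ref.~\cite{SGBD}, although we have not shown this.

\subsection{Arbitrary traps}\label{trap}

Now let $n(\mathbf r)$ be the ground-state density in a confining potential $V$. Suppose that the transverse field can be shaped, for example with Raman beams, so that (\ref{controls}) holds with $n=n(\mathbf r)$. Then $c_2n\lambda-R$ is uniform, and $\sqrt{n(\mathbf r)}\,\zeta(t)$ solves the Gross-Pitaevskii equation exactly. Equation (\ref{HNa}) remains valid as a quadratic form in the fields, with $\epsilon$ replaced by
\begin{equation}
\hat\epsilon=-\nabla^2/2m+V+c_0n-\mu_0\ge0 .
\end{equation}
Fixing the atom number makes $X$ orthogonal to $\sqrt n$. In this subsection we impose a finite mode cutoff, as classical-field simulations do. We project onto any finite number of the lowest eigenfunctions of $\hat\epsilon$, so that $n$ becomes a positive definite matrix.

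Momentum no longer pairs the modes, and selection rules might leave some phonon uncoupled. This never happens:

\medskip\noindent{\it For every phonon mode $X$ of energy $E>0$, there are a value $h>0$ and a magnon mode $Y$ of energy $E$ at that $h$, such that $\langle Y,nX\rangle\ne0$.}\medskip

To prove this, write the mode equations at $\lambda=0$ as
\begin{gather}
\hat\epsilon P=EX,\qquad(\hat\epsilon+2c_0n)X=EP,\\
L(h)Y=0,\qquad L(h)=\hat\epsilon+h+2c_2n-E^2(\hat\epsilon+h)^{-1}.
\end{gather}
The matrix $L$ is rational in $h$, and $dL/dh\ge1$. Hence $L^{-1}$ has finitely many poles on $h>0$. Each is simple, with a residue supported on the kernel of $L$.

Suppose that $nX$ is orthogonal to all these kernels. Then $y=L^{-1}nX$ and $f=\langle nX,y\rangle$ are regular for all $h>0$. Moreover $df/dh\le-\|y\|^2$ and $f(\infty)=0$, so $f>0$. Now set $X_h=(\hat\epsilon+h)P/E=X+hP/E$. The phonon equations give
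\begin{equation}
L(h)X_h=-2(c_0-c_2)\,nX+O(h).
\end{equation}
Taking the inner product with $y$ yields
\begin{equation}
\langle nX,X_h\rangle=-2(c_0-c_2)f+O(h)\|y\| .
\end{equation}
The left side tends to $\langle X,nX\rangle>0$, so $f\le Ch\|y\|$ for small $h$. It follows that $d(1/f)/dh\ge\|y\|^2/f^2\ge(Ch)^{-2}$. Integrating toward $h=0$ makes $1/f$ negative, a contradiction. This proves the claim, for every vector $X$ in a degenerate level as well.

A cooling sequence follows. At one of the finitely many resonant values of $h$, apply a weak pulse $\lambda(t)=\lambda_0\chi(\lambda_0t)$, where $\chi$ is a smooth bump of area $t_0$, and then filter. As $\lambda_0\to0$, first-order averaging retains only the resonant part of $2c_2\lambda\langle X,nY\rangle$. All mode energies are positive, so this part only exchanges phonons with magnons of equal energy.

Let $W$ be the matrix of this exchange for one phonon level. Since the magnons start empty, the phonon occupation matrix of that level changes as
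\begin{equation}
\mathcal N\to\mathcal C\mathcal N\mathcal C,\qquad\mathcal C=\cos\!\big(t_0\sqrt{W^\dagger W}\big).
\end{equation}
Choose $t_0$ so that $t_0\|W\|<\pi/2$ for all levels and resonances. Then $\mathcal C$ fixes $\ker W$ and strictly shortens every other vector. By the claim above, the kernels belonging to the different resonant values of $h$ have trivial intersection. The product of the matrices $\mathcal C$ over one round of all resonances therefore has norm below one, in each of the finitely many levels.

In the weak-pulse limit, repeated rounds thus reduce the energy geometrically, from any initial state of finite energy. Any positive target energy is reached with finitely many sufficiently weak pulses.

\section{Conclusions}\label{Conc}

Within Bogoliubov theory, the known limits of spin distillation come from the use of relaxation. We have removed them by two routes.

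\{1\} In chromium, Lorentzian field pulses separate the energy cost of a spin flip from the field that keeps the condensate polarized. The bound (\ref{oldCr}) is replaced by (\ref{Crmain}), which can be made arbitrarily small.

\{2\} In sodium, a temporary transverse magnetization couples phonons linearly to magnons. The finite gain (\ref{oldNa}) is replaced by the single-cycle result (\ref{Namain}). With a shaped field and a finite mode cutoff, complete cooling extends to any trap.

A Landau-Zener estimate, which is not part of the proofs, indicates the time scales. If $h$ falls by a factor $e$ in a time $t_e$, a low-energy phonon escapes conversion with probability roughly $\exp(-\pi\kappa^2t_e/4\mu)$. At the peak densities of Ref.~\cite{SGBD}, the exponent reaches one for $t_e\sim10$\,ms in chromium at $\theta=45^\circ$, and for $t_e\sim0.2$\,s in sodium. The relaxation cycles used there last 155\,ms and about 1\,s.

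Our treatment assumes an ideal filter and noise-free fields, and the chromium result is established only for a uniform gas. We have also omitted collisions of quasiparticles, including dipolar relaxation of the transferred atoms and scattering into $m_s\ge-1$. For a fixed protocol, their rates in units of $\mu_0$ vanish with the gas parameter, whereas the number in (\ref{oldCr}) does not. They will set a practical limit at a given density, which we have not calculated.

\section{Methods}\label{Methods}

We set $\mu_0=1$. A bar denotes complex conjugation. In equations of motion, a dagger on a vector of operators acts componentwise.

\subsection{Proof of the exchange theorem}\label{proof1}

Let $s=t/\tau$, and let a prime denote the derivative with respect to explicit dependence on $s$. Write $H=\frac12\mathbf p^TM_p\mathbf p+\frac12\mathbf x^TM_x\mathbf x$, with $\mathbf x=(X,Y)$ and $\mathbf p=(P,Q)$. The squared normal frequencies $\omega_\pm^2$ are the eigenvalues of $M_p^{1/2}M_xM_p^{1/2}$, with unit eigenvectors $\mathbf e_\pm$. Condition 1 gives $M_p,M_x\ge\epsilon$, and so
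\begin{equation}\label{gap}
\omega_-\ge\epsilon,\qquad\omega_+^2-\omega_-^2=\sqrt{\Delta^2+4\kappa^2\epsilon(\epsilon+\alpha)} .
\end{equation}

\paragraph{A bound for all modes.} We have
\begin{equation}
\frac{d\langle H\rangle}{dt}=\dot\lambda\langle\partial_\lambda H\rangle+\tfrac12\dot h\langle Y^2+Q^2\rangle .
\end{equation}
The second term is never positive. By condition 2, $\langle H\rangle$ grows by at most a constant factor. Thus $\langle H\rangle\le C(1+\epsilon)$ throughout, zero-point energy included.

\paragraph{High momenta.} Let $\Gamma>0$ solve $\Gamma M_p\Gamma=M_x$. For large $\epsilon$, it is an analytic function of $M_p/\epsilon$ and $M_x/\epsilon$ near the identity. Hence $\Gamma-1$, $\Gamma'$ and $\Gamma''$ are $O(1/\epsilon)$. The operators $\mathbf A=(\Gamma^{1/2}\mathbf x+i\Gamma^{-1/2}\mathbf p)/\sqrt2$ annihilate the instantaneous ground state, and $H=\mathbf A^\dagger\Gamma^{1/2}M_p\Gamma^{1/2}\mathbf A+{\rm const}$. Therefore
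\begin{equation}
i\dot{\mathbf A}=(\epsilon+K)\mathbf A+\tau^{-1}D\mathbf A^\dagger,
\end{equation}
where $K$ is Hermitian, $K,K'=O(1)$ and $D,D'=O(1/\epsilon)$.

The equation $(\epsilon+K)Z+Z(\epsilon+\bar K)=D$ has a solution with $Z,Z'=O(\epsilon^{-2})$. The combination $\boldsymbol\xi=\mathbf A+\tau^{-1}Z\mathbf A^\dagger$ obeys
\begin{equation}
i\dot{\boldsymbol\xi}=(\epsilon+K)\boldsymbol\xi+\tau^{-2}\big(iZ'\mathbf A^\dagger-Z\bar D\mathbf A\big).
\end{equation}
The first term generates a unitary mixing, and the coefficients of the second integrate to $O(\epsilon^{-2})$. It follows that $N^{\rm out}\le C(N^{\rm in}+\epsilon^{-4})$ at large $\epsilon$. Combined with the energy bound, this gives, for all modes,
\begin{equation}\label{dom}
EN^{\rm out}_{\mathbf k}\le C(1+\epsilon)^{-3}.
\end{equation}

\paragraph{Modes with a gap.} For small $\gamma>0$, call a mode regular if
\begin{equation}
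\gamma\le\epsilon\le1/\gamma,\qquad|\sin2\theta|\ge\gamma,\qquad|\Delta_{\rm end}|\ge\gamma,
\end{equation}
where $\Delta_{\rm end}$ is the value at the end of stage (C). By condition 3, the last requirement excludes an interval of $\epsilon$ of length $O(\gamma)$. By (\ref{dom}), the irregular modes contribute at most $C\gamma$ to (\ref{swap}).

For regular modes we bound (\ref{gap}) stage by stage. In stage (A), $\Delta\le-h_0^2$. In stage (B), $|\kappa|\epsilon\ge c\gamma^2$. In stage (C), $|\Delta-\Delta_{\rm end}|\le C\lambda/\gamma$. Thus either $|\Delta|\ge\gamma/2$, or $\lambda\ge c\gamma^2$ and $|\kappa|\epsilon\ge c\gamma^4$. Since $\omega_+\le C/\gamma$, throughout the cycle
\begin{equation}\label{mingap}
\omega_-\ge\gamma,\qquad\omega_+-\omega_-\ge c\gamma^5 .
\end{equation}

\paragraph{Adiabatic invariants.} The normal modes are
\begin{equation}
A_\pm=\big(\omega_\pm^{1/2}\,\mathbf e_\pm\!\cdot M_p^{-1/2}\mathbf x+i\omega_\pm^{-1/2}\,\mathbf e_\pm\!\cdot M_p^{1/2}\mathbf p\big)/\sqrt2,\qquad N_\pm=A_\pm^\dagger A_\pm .
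\end{equation}
Differentiating an eigenvector introduces one inverse gap. By (\ref{mingap}), this transformation, its inverse and their first two derivatives are bounded by a fixed power of $1/\gamma$.

Write $A_j'=\sum_l(S_{jl}A_l+S^{\rm a}_{jl}A_l^\dagger)$. Differentiating $[A_j,A_j^\dagger]=1$ gives ${\rm Re}\,S_{jj}=0$. Hence $N_j'$ contains only the monomials $A_+^\dagger A_-$ and $A_j^\dagger A_l^\dagger$ and their adjoints. These are eigenoperators of $[H,\cdot\,]$, with eigenvalues at least $c\gamma^5$ in modulus. Dividing each by $i$ times its eigenvalue defines a quadratic operator $I_j$ with $N_j'=i[H,I_j]$. Then
\begin{equation}
\frac d{dt}\big\langle N_j-\tau^{-1}I_j\big\rangle=-\tau^{-2}\langle I_j'\rangle .
\end{equation}
The coefficients of $I_j$ and $I_j'$ are bounded by a fixed power of $1/\gamma$. So are all second moments of the state, because $\langle H\rangle\le C/\gamma$ and $M_p,M_x\ge\gamma$. Each $\langle N_j\rangle$ therefore changes by at most $\tau^{-1}$ times such a power.

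The phonon is initially the lower mode. At the end it is the upper mode exactly when $\Delta_{\rm end}>0$, that is, when $\epsilon>\epsilon_*$. After integration over the regular modes, the left side of (\ref{swap}) is at most $C(\gamma+\gamma^{-\ell}/\tau)$ for a numerical $\ell>0$. Choosing $\gamma\propto\tau^{-1/(\ell+1)}$ proves (\ref{swap}) with $\sigma=1/(\ell+1)$.

For a single oscillator with slowly varying $\mu\ge c$, we have $|H'|\le CH$, and there is no second mode to cross. The same steps give (\ref{swap}) with $\epsilon_*=\infty$, as needed for the field rotations.

\subsection{The limit of fast pulses}\label{proof2}

Here the slow protocol is fixed. Constants may depend on it, but not on $\Omega$. For $\mathbf a=(a,b)$ in the rotating frame, Eq.~(\ref{lab}) gives
\begin{equation}
i\dot{\mathbf a}=(\epsilon+K)\mathbf a+D\mathbf a^\dagger,\qquad
K=\begin{pmatrix}\mu&\kappa_0\bar w/2\\ \kappa_0w/2&h+d\end{pmatrix},\qquad
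D=\begin{pmatrix}\mu&\kappa_0w/2\\ \kappa_0w/2&dw^2\end{pmatrix}.
\end{equation}
Both matrices are bounded and independent of $\epsilon$. By (\ref{series}),
\begin{equation}
D=\sum_{j\ge0}D_j(t)e^{ij\Omega t},\qquad\sum_j\sup_t\big(\|D_j\|+\|\dot D_j\|\big)\le C .
\end{equation}
During a field rotation, the angular factors become polynomials in the co-rotating components of $\hat{\mathbf k}$, and these properties persist.

\paragraph{Bounded momenta.} For $\epsilon\le\Lambda$, use the variables $X,\sqrt\epsilon P,Y,Q$. Their initial second moments and the coefficients of their equations are bounded, including as $\epsilon\to0$. The oscillating parts of the coefficients have time integrals $O(1/\Omega)$. One integration by parts and Gronwall's inequality show that the propagator converges uniformly to the averaged one.

At preparation and filtering, the mixing angle between $a$ and $b$ is $O(\sqrt\epsilon\,\Omega^{-3/2})$ in the basis used for (\ref{gap}). The phonon energy is therefore a bounded quadratic form in these variables and tends to its uncoupled value. Hence the contribution of $\epsilon\le\Lambda$ to $U_f$ converges.

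\paragraph{The tail.} For large $\epsilon$, define $\boldsymbol\xi=\mathbf a+Z\mathbf a^\dagger$ with
\begin{equation}
Z=\sum_{j\ge0}\frac{D_je^{ij\Omega t}}{2\epsilon+j\Omega}=O(1/\epsilon).
\end{equation}
No denominator is small, because negative harmonics are absent. Direct substitution gives
\begin{gather}
i\dot{\boldsymbol\xi}=(\epsilon+K-Z\bar D)\boldsymbol\xi+\mathcal R\,\mathbf a^\dagger,\\
\mathcal R=i\dot Z+D-2\epsilon Z-KZ-Z\bar K+Z\bar DZ=\sum_{j\ge0}\frac{\rho_j(t)}{2\epsilon+j\Omega}+O(\epsilon^{-2}),
\end{gather}
where $\rho_j=e^{ij\Omega t}(i\dot D_j-KD_j-D_j\bar K)$ is independent of $\epsilon$.

At preparation and filtering the field is static. There the exact quasiparticle annihilators span $\mathbf a+Z_0\mathbf a^\dagger$, where $Z_0$ is the small solution of $\mathcal R=0$ that is stationary in the laboratory frame. Solving for it by iteration, with denominators $2\epsilon+j\Omega$ for $j=0,1,2$, gives $Z_0=Z+O(\epsilon^{-2})$ uniformly in $\Omega$.

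The propagator of $\epsilon+K$ is $e^{-i\epsilon t}\mathcal U(t)$, with $\mathcal U$ unitary and independent of $\epsilon$. All other terms in the equation for $\boldsymbol\xi$ are $O(1/\epsilon)$. The Dyson series between two filterings thus bounds the coefficient $v$ of $\boldsymbol\xi^\dagger$ by
\begin{equation}
\|v\|\le\frac1{2\epsilon}\sum_{j\ge0}\|g_j(\epsilon)\|+C\epsilon^{-2},\qquad
g_j(\epsilon)=\int e^{2i\epsilon t}\,\mathcal U^\dagger\rho_j\,\bar{\mathcal U}\,dt ,
\end{equation}
and $N^{\rm out}\le C(N^{\rm in}+\|v\|^2+\epsilon^{-4})$.

Each $g_j$ is the Fourier transform of a function that does not depend on $\epsilon$. Plancherel's theorem and the triangle inequality give $\int(\sum_j\|g_j\|)^2d\epsilon\le C$. The energy integral carries the weight $\epsilon^{3/2}$, and
\begin{equation}
\int_\Lambda^\infty\epsilon^{3/2}\big(\|v\|^2+\epsilon^{-4}\big)\,d\epsilon\le C\Lambda^{-1/2}
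\end{equation}
uniformly in $\Omega$ and in direction. By induction over the finitely many cycles, the modes with $\epsilon>\Lambda$ contribute at most $C\Lambda^{-1/2}$ to $U_f$. In the averaged model, their contribution is controlled by (\ref{dom}). Taking $\Omega\to\infty$ and then $\Lambda\to\infty$ proves the convergence used in Sec.~\ref{Cr}.

\end{document}
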